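\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eps}{\varepsilon}

\title[Adjunction in positive characteristic]{On the Sommese--Van de Ven theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle on a smooth projective $n$-fold in characteristic $p>0$. The system $|K+(n-1)L|$ is shown to be free, with exactly the same exceptions as over the complex numbers. For surfaces with $L^2\ge 10$ and $h^0(L)\ge 10$, other than scrolls and conic bundles, the adjunction map is shown to be birational. Two constructions mark the limits of these results. Freeness fails in every positive characteristic if $L$ is only ample and spanned, and the classical very ampleness theorem for $K+L$ fails in characteristic two.
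\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge2$ with canonical bundle $K$, and let $L$ be very ample on $X$. Over $\mathbb C$, adjunction theory rests on the theorem of Sommese and Van de Ven, \cite{So}, \cite{VdV}, \cite{SV}: the system $|K+(n-1)L|$ is free, except for projective spaces, quadrics, the Veronese surface and scrolls over curves. Its proofs use Kodaira--Ramanujam vanishing, Hodge theory or, in Reider's approach \cite{Re}, Bogomolov's inequality. All three can fail in characteristic $p$.

Whether the theorem itself survives was taken up in 1988 by Andreatta and Ballico, \cite{AB}. They proved for surfaces that the double $2(K+L)$ is spanned outside a short list of cases. For $K+L$ itself, Reider's method was extended to Kodaira dimension at most zero in \cite{BCM}, and to surfaces that are neither of general type nor quasi-elliptic of Kodaira dimension one in \cite{SB}. On the remaining surfaces the known criteria need further hypotheses. Either $L^2$ must be large in terms of the invariants of the surface, \cite{Te}, \cite{YZ}, or $h^0(L)$ must be large compared with the Frobenius nilpotent part of $H^1(\cO_X)$, \cite{En}. For ample $L$ some such hypothesis is unavoidable, because Fujita's conjecture fails for surfaces, \cite{GZZ}. In higher dimension Smith, \cite{Sm}, proved that $K+nL$ is spanned for very ample $L$, unless $(X,L)=(\PP^n,\cO(1))$. To our knowledge the classical statement has remained open, even for $n=2$.

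It is proved here for all $n$ and $p$. The main step, Theorem \ref{surf}, produces adjoint sections on a surface as Frobenius traces. Sections of this kind lift from linear sections without Kodaira vanishing, as in \cite{Sch}; see also \cite{MS}.

Over $\mathbb C$ two further facts are known for surfaces, \cite{SV}, \cite{Re}. The freeness theorem extends to ample and spanned $L$ with $L^2\ge5$. For very ample $L$ with $L^2\ge10$, the bundle $K+L$ is very ample if there are no lines or conics. Section \ref{examples} disproves the first in every positive characteristic and the second in characteristic two. On the other hand, Theorems \ref{sep} and \ref{bir} show that, when $L^2\ge10$ and $h^0(L)\ge10$, very ampleness can fail only along plane curves, and the adjunction map is birational apart from the classical exceptions. Whether the very ampleness theorem holds for odd $p$ is not decided here. The main result is the following.

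\begin{theo}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$, and let $L$ be very ample. Then $|K+(n-1)L|$ fails to be free exactly when $(X,L)$ is:
\begin{itemize}
\item[i)] $(\PP^n,\cO(1))$ or $(\PP^2,\cO(2))$;
\item[ii)] a quadric in $\PP^{n+1}$ with its hyperplane bundle;
\item[iii)] a scroll over a smooth curve.
\end{itemize}
\end{theo}

\section{Notation}

The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties, and in particular curves and surfaces, are integral and projective. Line bundles and divisors are written additively. Degrees, lines, conics and planes refer to the given projective embedding, whose hyperplane bundle is $L$. We write:

\smallskip\noindent
$d=L^n$, the degree;\\
$q=p^e$ with $e\ge0$, a power of the characteristic;\\
$\Fr$, the absolute Frobenius morphism;\\
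$Z^{[q]}$, the subscheme defined by the $q$-th powers of the sections of $\cI_Z$;\\
$\cN_{Y/X}$, the normal bundle of $Y$ in $X$.
\smallskip

A \emph{scroll} is a pair $(\PP(\cV),\cO(1))$, where $\cV$ is a vector bundle on a smooth curve and $\PP(\cV)$ parametrizes quotients. A surface is a \emph{conic bundle} if it is fibred over a curve with a smooth conic as general fibre. For a smooth surface this amounts to containing a smooth conic of self-intersection zero. A line bundle $M$ \emph{separates} a finite subscheme $Z$ if $H^0(M)\to H^0(M|_Z)$ is onto.

A rank two vector bundle $E$ on a smooth surface is \emph{unstable} if there is an exact sequence
\begin{equation}\label{unst}
0\to \cO(A)\to E\to \cI_W(B)\to0
\end{equation}
with $W$ finite, $(A-B)^2>0$ and $(A-B)H>0$ for $H$ ample.

A smooth surface with $KH<0$ for some ample $H$ is birationally ruled, by \cite{Mu}. This will be used twice.

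\section{The key tools}

Two known results are recalled first.

\begin{lemma}[{\cite[Theorem 5.1.1]{HL}}]\label{serre}
Let $Z$ be a finite local complete intersection on a smooth surface, and let $M$ be a line bundle. Assume that each section of $K+M$ vanishing on a subscheme of colength one in $Z$ vanishes on $Z$. Then $Z$ is the zero scheme of a section of a rank two vector bundle with determinant $M$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1]{SB}}]\label{sb}
If $E$ is a rank two vector bundle on a smooth surface and $c_1(E)^2>4c_2(E)$, then $\Fr^{e*}E$ is unstable for some $e\ge0$.
\end{lemma}

Carried out after a Frobenius pull-back, Reider's computation gives only a $\mathbb Q$-divisor, with no control on its denominator.

\begin{prop}\label{key}
Let $L$ be nef on a smooth surface, let $Z$ have length $\lambda\in\{1,2\}$, and assume $d=L^2>4\lambda$. Let $E$ be an unstable bundle with determinant $qL$, having a section with zero scheme $Z^{[q]}$. Then $B$ in \eqref{unst} can be taken to be an effective divisor containing $Z^{[q]}$. Moreover $\beta=B/q$ and $\delta=L\beta$ satisfy:
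\begin{itemize}
\item[a)] $2\delta<d$ and $\delta-\lambda\le\beta^2\le\delta^2/d$; in particular $\delta(d-\delta)\le\lambda d$;
\item[b)] $\beta\Gamma\ge\min\{m,L\Gamma-m\}$ for every curve $\Gamma$, where $m$ is the degree of the divisor defined by $\cI_Z$ on the normalization of $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
We have $A+B\sim qL$, and $(A-B)L>0$ by the Hodge index theorem. Thus $2\delta<d$ and $AL>0$. The given section has finitely many zeros and $A\not\sim0$, so the section does not lie in $\cO(A)$. Its image in $\cO(B)$ is therefore nonzero, and it vanishes on $Z^{[q]}$. The inequality $AB\le c_2(E)=\lambda q^2$ and the Hodge index theorem complete a).

On the normalization of $\Gamma$, the section exhibits $E$ as an extension of line bundles of degrees $qm$ and $q(L\Gamma-m)$. The map $E\to\cO(B)$ remains nonzero there, because $W$ is finite. This gives b).
\end{proof}

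\begin{lemma}\label{local}
Let $Z$ be a subscheme of length $\lambda$ of a smooth curve $\ell$ on a smooth surface, and let $B$ be an effective divisor containing $Z^{[q]}$. Write $B/q=c\ell+\beta'$, where $\ell$ is not a component of $\beta'$. If $c<1$ then $\beta'\ell\ge\lambda$.
\end{lemma}

\begin{proof}
At a point of $Z$ choose coordinates with $\ell=\{v=0\}$ and $\cI_Z=(u^a,v)$. Let $b$ be an equation of $q\beta'$. From $v^{qc}b\in(u^{aq},v^q)$ we get $b\in(u^{aq},v^{q-qc})$. Hence $b|_\ell$ vanishes to order at least $aq$.
\end{proof}

The next two lemmas serve to recognize scrolls.

\begin{lemma}\label{pencil}
Let $S\subset\PP^N$, $N\ge4$, be a nondegenerate normal surface. Assume that the curves of $S$ lying in some plane have total degree at least $d-1$. Then through every smooth point of $S$ there is a line which is linearly equivalent to another line.
\end{lemma}

\begin{proof}
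Remove those curves from the divisors cut by the hyperplanes through the plane. What is left is a linear system of Weil divisors of degree at most one and of dimension $N-3\ge1$.
\end{proof}

\begin{lemma}\label{scroll}
Let $X\subset\PP^N$ be smooth, with $n\ge2$ and $d\ge3$. Let $S$ be a normal surface cut on $X$ by $n-2$ hyperplanes, and let $x\in S$. Assume that $S$ is smooth along all its lines through $x$, and that one of them has $\ell^2\ge0$. Then $(X,L)$ is a scroll.
\end{lemma}

\begin{proof}
The Hodge index theorem, on a resolution of $S$, gives $\ell^2=0$. Therefore $\cN_{\ell/X}\cong\cO\oplus\cO(1)^{n-2}$ and $K_X\ell=-n$. The scheme of lines of $X$ through $x$ lies in the space $\PP^{n-1}$ of tangent directions at $x$. It is smooth of dimension $n-2$ at $[\ell]$, since $H^1(\cN_{\ell/X}(-1))=0$. Let $G$ be its component through $[\ell]$, and let $T\subset\PP^{n-1}$ be the line of directions tangent to $S$.

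A point of $G\cap T$ is a line $\ell'\subset S$ with $K_S\ell'=-2$, so $\ell'^2=0$. If $\ell'\ne\ell$ then $(\ell+\ell')^2=2$, and the Hodge index theorem gives $d\le2$. Thus $G\cap T=\{[\ell]\}$. This intersection is reduced, since its tangent space is $H^0(\cN_{\ell/S}(-1))=0$. So $G$ is a hyperplane, and its lines fill a linear space $D\cong\PP^{n-1}$. By adjunction $D\ell=0$, hence $\cN_{D/X}$ is trivial.

Let $C$ be the connected component of $[D]$ in the scheme of $(n-1)$-planes of $X$. All its members have trivial normal bundle. Hence $C$ is a smooth projective curve, and the universal $\PP^{n-1}$-bundle over $C$ is \'etale over $X$. Distinct members are disjoint, as each is numerically trivial on the other. The \'etale map is thus injective, so it is an isomorphism.
\end{proof}

\section{Surfaces of degree at least five}

This section contains the main step. The divisor $\beta$ of Proposition \ref{key} is excluded by comparing its components with the tangent plane. The tangent plane is used in a similar way by Bauer, \cite{Ba}, to bound Seshadri constants of very ample bundles. Singular surfaces are allowed, because in characteristic $p$ Bertini's theorem does not guarantee smooth sections through a prescribed point.

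\begin{theo}\label{surf}
Let $S\subset\PP^N$ be a nondegenerate normal surface with $N\ge4$ and $d\ge5$, and let $x$ be a smooth point. Assume that every line of $S$ through $x$ lies in the smooth locus and has negative self-intersection. Fix $q$, local coordinates $u,v$ at $x$, and a trivialization of $\omega_S(q)$ at $x$. Then $\omega_S(q)$ has a global section in whose Taylor expansion the coefficient of $(uv)^{q-1}$ is nonzero.
\end{theo}

\begin{proof}
Suppose not. We work on a resolution $\tilde S$ which is an isomorphism over the smooth locus. Sections of $K_{\tilde S}+qL$ give sections of the reflexive sheaf $\omega_S(q)$. The only subscheme of colength one in $x^{[q]}$ has ideal $(u^q,v^q,(uv)^{q-1})$, so Lemma \ref{serre} applies to $x^{[q]}$ and $qL$. The resulting bundle has $c_1^2=q^2d>4q^2=4c_2$. By Lemma \ref{sb} it becomes unstable after a Frobenius pull-back, which only replaces $q$ by a higher power of $p$.

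Let $\beta$ and $\delta$ be given by Proposition \ref{key}, with $Z=x$. Then $\delta\ge\mult_x\beta\ge1$. Put $\eps=\delta-1$. Since $\delta(d-\delta)\le d$, $2\delta<d$ and $d\ge5$, we have $\delta<3/2$. The inequality $d\eps\le\delta^2=\delta+\delta\eps$ now gives
\begin{equation}\label{lower}
(d-2)\eps<\delta.
\end{equation}

Let $\Pi$ be the embedded tangent plane at $x$. The curves of $S$ fall into three classes:
\begin{itemize}
\item[1)] the lines $\ell_1,\dots,\ell_r$ through $x$, all of which lie in $\Pi$;
\item[2)] the other curves in $\Pi$, whose total degree is denoted by $h$;
\item[3)] the curves not contained in $\Pi$.
\end{itemize}
Write $\delta=\delta_1+\delta_2+\delta_3$ accordingly. The exceptional curves of $\tilde S$ have degree zero and miss $x$ and the $\ell_i$, so they contribute to none of the sums below.

A curve $\Gamma$ of class 2) has $L\Gamma\le h$ and $L\Gamma-\mult_x\Gamma\ge1$. For $\Gamma$ of class 3), choose a hyperplane containing $\Pi$ but not $\Gamma$. Its section is singular at $x$ and contains all the $\ell_i$, so
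\begin{equation}\label{three}
L\Gamma\ge2\mult_x\Gamma,\qquad L\Gamma\ge\Gamma(\ell_1+\dots+\ell_r).
\end{equation}
Now $\eps\ge L\beta-\mult_x\beta$, and each component of $\beta$ contributes a nonnegative amount to the right side. Therefore
\begin{equation}\label{d23}
\delta_2\le h\eps,\qquad \delta_2+\delta_3\le\max\{h,2\}\,\eps.
\end{equation}

Next write $\beta=c_i\ell_i+\beta_i$, where $\ell_i$ is not a component of $\beta_i$. A general hyperplane through $\ell_i$ shows that $\Gamma\ell_i\le L\Gamma$ for every curve $\Gamma\neq\ell_i$. Hence $\beta_i\ell_i\le\delta-c_i$. We claim that $\beta_i\ell_i\ge1$. For $c_i<1$ this is Lemma \ref{local}. For $c_i\ge1$, Proposition \ref{key} b) gives $\beta\ell_i\ge0$, so $\beta_i\ell_i\ge-c_i\ell_i^2\ge1$. It follows that $c_i\le\eps$.

If $r\le1$, this bound and \eqref{d23} give $\delta\le(r+\max\{h,2\})\eps$. If $r\ge2$, add the inequalities $\beta_i\ell_i\ge1$ and use \eqref{three}:
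$$r\le(r-1)\delta_1+r\delta_2+\delta_3\le r\delta-\delta_1-\delta_3.$$
Thus $\delta_1+\delta_3\le r\eps$, and \eqref{d23} gives $\delta\le(r+h)\eps$. In both cases
$$\delta\le\max\{r+h,3\}\,\eps.$$
Since $d-2\ge3$, comparison with \eqref{lower} yields $r+h\ge d-1$. Lemma \ref{pencil} then provides a line through $x$ of nonnegative self-intersection, against the hypothesis.
\end{proof}

\section{Two kinds of counterexamples}\label{examples}

The surfaces of this section are fibred in cuspidal curves. They are variants of those of Raynaud, \cite{Ray}, and Mukai, \cite{Muk}. Base points of adjoint systems of ample bundles were found on the curve of cusps of such surfaces in \cite{GZZ}. The additional requirement here is that $L$ be spanned, or very ample.

\subsection{Ample and spanned bundles}

\begin{prop}\label{exspanned}
For every $p$ and every integer $a\ge2$ there is a smooth surface $S$ with an ample and spanned line bundle $L$, of degree $(2a-1)p^2$, such that $(S,L)$ is not a scroll and $|K+L|$ has a base point.
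\end{prop}

\begin{proof}
Put $m=(a+1)p-1$, $M=mp-1$ and $j=m(p-1)-2$. Then $j\equiv-1 \pmod p$ and $j+ap=M-p$. Let $C$ be the smooth model of $y^p-y=z^M$. It has one point $\infty$ at infinity, where $z$ and $y$ have poles of orders $p$ and $M$, and the divisor of $dz$ is $pj\infty$. Let $t\in k(C)$ be a parameter at $\infty$. The differential of $t^{-pj}z$ has order zero there. Expanding this function in the basis $1,t,\dots,t^{p-1}$ over $k(C)^p$, we get $z=\alpha^p+t^{pj}z'$, where $z'$ is a parameter at $\infty$.

Let $R\to C$ be the ruled surface with fibre coordinate $v$ over $C\setminus\{\infty\}$ and $v'=t^{-p}v$ near $\infty$. Let $S$ be its normalization in the extension
$$u^p=v^j+z.$$
With $w=1/v$ and $\tau=uw^{(j+1)/p}$, the equation becomes $\tau^p=w+zw^{j+1}$. Near $\infty$ the same two equations hold for $u'=t^{-j}(u-\alpha)$, $v'$ and $z'$. These four charts are smooth, so $S$ is smooth.

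Let $\Sigma$ and $\Sigma'$ be the pull-backs of the sections $v=0$ and $v=\infty$, and let $F$ be the fibre over $\infty$. Set
$$L=\Sigma+apF\sim\Sigma'+(a-1)pF.$$
Since $|pF|$ is free and $\Sigma\cap\Sigma'=\emptyset$, the bundle $L$ is spanned. It is positive on every curve, hence ample, and $L^2=(2a-1)p^2$. Every rational curve on $S$ is a fibre over $C$ and has degree $p$. So $(S,L)$ is not a scroll.

A section of $K+L$ is a rational form $\sum g_{lr}u^lv^{r-1}\,du\wedge dv$, with $0\le l<p$, $r\ge0$ and $g_{lr}\in k[y,z]$. Along the reduced curve $v=\infty$, the orders of $v$, $u$ and $du\wedge dz$ are $-p$, $-j$ and $-j-1$. As $dz=-jv^{j-1}dv$, a nonzero term of index $(l,r)$ has order $(p-1-l)j-pr-1$. These orders are distinct, so no term with $l=p-1$ occurs. Up to sign, the residue on $\Sigma$ is thus $\rho\,du$, where
$$\rho=\sum_{l\le p-2}g_{l0}u^l.$$

On $\Sigma$ we have $z=u^p$, and the affine ring of $\Sigma$ has basis $1,y,\dots,y^{p-1}$ over $k[u]$. In this basis the coefficient of $1$ in $\rho$ contains no power $u^i$ with $i\equiv-1\pmod p$. In particular it does not contain $u^{M-p}$.

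Put $\eta=y-u^M$. Then $\eta^p-\eta=u^M$, so $\Sigma$ is a copy of $C$. Write $\rho=\sum c_{ih}u^i\eta^h$ with $0\le h<p$. The coefficient just considered is $\sum c_{ih}u^i(-u^M)^h$, and hence $c_{M-p,0}=0$. At the point $x$ of $\Sigma$ over $\infty$, the forms $u^i\eta^hdu$ have the distinct orders $pj-pi-hM$. The section is nonzero at $x$ only if $\rho\,du$ has order exactly $-ap^2$, and this requires $c_{M-p,0}\neq0$. Therefore $x$ is a base point.
\end{proof}

\subsection{A very ample bundle in characteristic two}

\begin{prop}\label{extwo}
For $p=2$ there is a smooth surface $S$ with a very ample line bundle $L$, of degree $29160$, such that $S$ contains no lines or conics and $K+L$ is not very ample.
\end{prop}

\begin{proof}
Let $C$ be the smooth model of $y^{72}+y=z^{155}$, and put $\nu=911$. The affine curve $C_0$ is \'etale over the $z$-line, and there is one point $\infty$ at infinity. For a suitable formal parameter $t$ at $\infty$,
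$$y=t^{-155},\qquad z=t^{-72}(1+t^{11005})^{1/155}=t^{-72}+t^{12\nu}z',$$
where $z'=t+\cdots$. Thus $dz$ has divisor $12\nu\infty$. Define monomials $f_m=y^iz^j$, with $m=155i+72j$, by the table
$$
\begin{array}{c|ccccccc}
m&2\nu-17&2\nu&5\nu+1&5\nu+19&6\nu-35&8\nu-16&11\nu+2\\ \hline
i&7&2&28&10&29&0&21\\
j&10&21&3&42&13&101&94
\end{array}
$$
Each of them satisfies $f_m=t^{-m}(1+O(t^{12\nu}))$. Since $p=2$, the function $c=z^2f_{6\nu-35}^4$ equals $t^{-24\nu-4}(1+O(t^{24\nu}))$.

Let $\cV$ be the rank three bundle on $C$ with basis $u,v,w$ over $C_0$ and basis $u',v',w'$ over $k[[t]]$, where
$$v=t^{6\nu+1}v',\qquad w=t^{2\nu+1}w',\qquad u=v'+t^{2\nu-17}w'+t^{5\nu+1}u'.$$
Then $\det\cV=\cO((13\nu+3)\infty)$. Substitution gives
$$u^4+zw^4+v^3w+cv^4=t^{20\nu+4}\,(u'^4+z'w'^4+v'^3w'+c'v'^4),$$
with $c'\in tk[[t]]$. These quartics define a divisor $S\subset\PP(\cV)$ of class $4L-(20\nu+4)F$, where $L=\cO(1)$ and $F$ is the fibre over $\infty$. The same letters denote the restrictions to $S$, on which $L^2=32\nu+8=29160$.

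At a singular point of $S$ over $C_0$, the derivative in $w$ would give $v=0$, the derivative in $z$ would then give $w=0$, and the equation would give $u=0$. The same argument applies over $\infty$, so $S$ is smooth. Each fibre is projectively equivalent to the integral quartic $u^4+v^3w=0$. As $C$ is not rational, $S$ contains no lines or conics.

To see that $L$ is very ample, note first that $u,v,w,yv,zv,yw,zw$ are global sections. The common zero set of $v$ and $w$ on $S$ is $F$. So these sections embed $S\setminus F$ and separate its points from those of $F$. Next, the expansions above show that
\begin{gather*}
u,\qquad f_{2\nu-17}\,u+f_{8\nu-16}\,v,\\
f_{5\nu+1}\,u+f_{11\nu+2}\,v+f_{5\nu+19}\,w
\end{gather*}
are regular at $\infty$, with values $v'$, $w'$ and $u'$. They embed $F$. Finally, $f_{2\nu}^3v$ and $f_{2\nu}w$ are unit multiples of $tv'$ and $tw'$. They generate $L-F$ along $F$, and so they detect the tangent vectors at points of $F$ which are not tangent to $F$.

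By adjunction $K_S+L=2L+(5\nu-1)F$. Its sections are the quadratic forms $Q$ in $u,v,w$, with coefficients in $\cO(C_0)$, such that $t^{5\nu-1}Q$ has regular coefficients in $u',v',w'$. Let $f$ be the coefficient of $uw$ in $Q$. Because $u^2$ produces no mixed terms, the coefficient of $u'w'$ in $t^{5\nu-1}Q$ is $t^{12\nu+1}f$. So $f\,dz$ is regular on $C_0$ and has at most a simple pole at $\infty$. By the residue theorem it has no pole, which means that this coefficient vanishes at $t=0$.

Consider the length two subscheme $Z=\{t=v'=u'^2=0\}$ of $S$. Every section of $K_S+L$ restricts on $Z$ to a constant multiple of $w'^2$. Hence $K_S+L$ does not separate $Z$.
\end{proof}

\section{Subschemes of length two}

Throughout this section $S$ is a smooth surface, $L$ is very ample, $d\ge10$, $h^0(L)\ge10$, and $(S,L)$ is not a scroll. By Lemma \ref{scroll} all lines have negative self-intersection. Theorem \ref{surf}, with $q=1$, then shows that $|K+L|$ is free.

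\begin{theo}\label{sep}
Let $Z$ be a subscheme of length two which is not separated by $K+L$. Then one of the following holds:
\begin{itemize}
\item[a)] $Z$ lies on a line of $S$ of self-intersection $-1$;
\item[b)] for some $q$, the scheme $Z^{[q]}$ lies on an effective divisor of degree $2q$ whose components are all plane curves.
\end{itemize}
\end{theo}

\begin{proof}
As $|K+L|$ is free, Lemma \ref{serre} gives a bundle $E$ with determinant $L$ and a section with zero scheme $Z$. Take the least $e$ for which $\Fr^{e*}E$ is unstable, and apply Proposition \ref{key} with $q=p^e$. From $\delta(d-\delta)\le2d$, $2\delta<d$ and $d\ge10$ we get $\delta<3$.

We claim that $\delta\le2$. This is clear if $q=1$, so let $q>1$. The canonical connection on $\Fr^{e*}E$ does not preserve $\cO(A)$. Otherwise \eqref{unst} would descend to $\Fr^{(e-1)*}E$ by Cartier's theorem, against the choice of $e$. As in \cite{SB}, the second fundamental form is therefore a nonzero section $\theta$ of $\Omega^1_S(B-A)$.

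Since $A-B$ is big, $\theta$ vanishes on every smooth rational curve of nonnegative self-intersection. So $S$ is not ruled, and $KL\ge0$. Since $\Omega^1_S(2L)$ is spanned, one of its sections has nonzero wedge product with $\theta$. So $K+2L-(A-B)$ is effective. For the genus $g$ of a smooth hyperplane section these two facts read
\begin{equation}\label{genus}
2g-2\ge d,\qquad 2g-2\ge q(d-2\delta)-d.
\end{equation}
That curve spans a space of dimension at least $8$. Castelnuovo's bound, which holds in characteristic $p$ by \cite{Ra}, gives $g\le\sum_{i\ge1}\max\{0,d-1-7i\}$. Hence
\begin{equation}\label{cast}
2g-2\le\frac{(2d-9)^2}{28}-2.
\end{equation}
The first inequality of \eqref{genus} now forces $d\ge16$, and consequently $\delta<2.35$.

Suppose that $\delta>2$. Then $1/q\le\delta-2\le\delta^2/d$, so
$$d\le\frac{4}{\delta-2}+\delta+2<4q+5,$$
that is, $q\ge(d-4)/4$. The second inequality of \eqref{genus} gives $2g-2\ge(d-4)(d-4.7)/4-d$. Together with \eqref{cast} this yields $3d^2-52.9\,d+106.6\le0$, which is false for $d\ge16$. The claim follows.

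Let $\ell$ be the line spanned by $Z$, and assume that a) fails. We show that $\ell$ is not a component of $B$. If it were, then $\ell^2\le-2$ and $\beta=c\ell+\beta'$, with $c>0$, $\ell$ not a component of $\beta'$, and $\beta'\ell\le L\beta'\le2-c$. Lemma \ref{local} excludes $c<1$. Proposition \ref{key} b) gives $\beta\ell\ge-1$, so $\beta'\ell\ge-c\ell^2-1\ge 2c-1$. This leaves only
$$c=1,\qquad \ell^2=-2,\qquad \beta'\ell=L\beta'=1,\qquad\delta=2.$$
Then $\beta'^2=\beta^2\ge0$ and $(L-\ell)\beta'=0$, while $(L-\ell)^2=d-4>0$. This contradicts the Hodge index theorem.

A general hyperplane $\{s=0\}$ through $\ell$ thus meets $B$ in a finite scheme of length $q\delta\le2q$. The scheme $Z^{[q]}$ has length $2q^2$ and is annihilated by $s^q$. So $Z^{[q]}\cap\{s=0\}$ already has length at least $2q$. Therefore $LB=2q$, and the hyperplane meets $B$ only at points of $Z$. It follows that the projection from $\ell$ contracts every component of $B$, which proves b).
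\end{proof}

For $q=1$, case b) is the classical one of a conic. In Proposition \ref{extwo} it occurs with $q=2$ and $B=F$.

\begin{theo}\label{bir}
If moreover $(S,L)$ is not a conic bundle, then $|K+L|$ defines a birational morphism onto its image.
\end{theo}

\begin{proof}
Let $\Gamma\subset S$ be a plane curve of degree $m\ge3$, and suppose that $h^0(\cO_\Gamma(\Gamma))\ge2$. A hyperplane through its plane cuts a divisor $a\Gamma+R$, with $a\ge1$ and $\Gamma\not\subset R$. Hence $\cO_\Gamma(\Gamma)\cong\cO_\Gamma(1)(-D)$ for an effective Cartier divisor $D$ on $\Gamma$. As $\Gamma$ is linearly normal, $D$ lies on two distinct lines, so $\Gamma^2\ge m-1$. The Hodge index theorem gives $d\le m^2/(m-1)<m+2$. Lemmas \ref{pencil} and \ref{scroll} then make $(S,L)$ a scroll, which is excluded.

Thus $h^0(\cO_\Gamma(\Gamma))\le1$. Since $m\le d$, such curves lie in finitely many families of dimension at most one. Lines and smooth conics have negative self-intersection, by the hypotheses and the Hodge index theorem, so they are finite in number. Hence there is a closed set $Y\ne S$ containing all lines, all conics and all singular points of plane curves of $S$.

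Suppose that a subscheme $Z$ of length two is not separated and contains a point $x\notin Y$. Theorem \ref{sep} gives a divisor of degree $2q$ with multiplicity at least $q$ at $x$. Its components through $x$ are smooth there and have degree at least three. So its degree is at least $3q$, which is absurd. The morphism is therefore injective and unramified on $S\setminus Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to lift the sections of Theorem \ref{surf} to $X$ and to treat the low degrees.

\begin{proof}
In cases i)--iii) the bundle $K+(n-1)L$ is not nef. For the converse, embed $X$ in $\PP^N$ by $|L|$ and assume that $(X,L)$ is not in the list. If $N=n+1$, then $d\ge3$ and $K+(n-1)L=(d-3)L$ is spanned. So let $N\ge n+2$, which implies $d\ge3$.

Recall that a hyperplane section $\{s=0\}$ of a normal nondegenerate variety of dimension at least two is connected. If it is reduced, it also spans the hyperplane: for a linear form $s'$ vanishing on it, $s'/s$ is regular and hence constant.

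\smallskip
\emph{Case $d\ge5$.} Fix $x\in X$, and let $V$ be the space of linear forms vanishing at $x$. For $y\neq x$, the differentials of the elements of $V$ vanishing at $y$ fill a subspace of dimension at least $n-1$ of the cotangent space at $y$. For $1\le j\le n-2$, the $j$-tuples that vanish at $y$ with dependent differentials therefore have codimension at least $j+(n-j)=n$ in $V^j$. Consequently a general $j$-tuple cuts out a scheme which is smooth at $x$ and has finitely many singular points. By the same count, these points avoid the intersection of $X$ with its embedded tangent space at $x$, which has dimension less than $n$.

It follows that general $s_3,\dots,s_n\in V$ cut out a normal surface $S$ which spans a space of dimension $N-n+2\ge4$ and is smooth along its lines through $x$. By Lemma \ref{scroll} these lines have negative self-intersection. So Theorem \ref{surf} applies to $S$.

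Trivialize $L$ near $x$, and choose local coordinates $u_1,\dots,u_n$ with $u_i=s_i$ for $i\ge3$. Trivialize $K$ by $du_1\wedge\dots\wedge du_n$. For large $q$, Serre vanishing shows that
$$H^0(X,K+(n-2+q)L)\to H^0(S,\omega_S(q))$$
is onto. Hence $K+(n-2+q)L$ has a section $\sigma$ in which $(u_1u_2)^{q-1}$ has nonzero coefficient. The product
$$\sigma\,(s_3\cdots s_n)^{q-1}\in H^0(X,K+q(n-1)L)$$
has this same coefficient at $(u_1\cdots u_n)^{q-1}$.

The trace $\Fr^e_*\omega_X\to\omega_X$, twisted by $(n-1)L$, sends this product to a section of $K+(n-1)L$. By the local formula for the trace, \cite[\S1.3]{BK}, the value of that section at $x$ is the $q$-th root of the coefficient of $(u_1\cdots u_n)^{q-1}$. So $x$ is not a base point.

\smallskip
\emph{Case $d\le4$.} Let $C\subset S$ be general curve and surface sections of $X$; they are smooth. Since $h^0(L|_C)\ge4$, Clifford's theorem and Riemann--Roch show that $C$ is rational or is an elliptic quartic in $\PP^3$.

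Let $C$ be an elliptic quartic. Then $H^1(\cI_C(m))=0$ for all $m$. This property passes from a hyperplane section to the variety $Y$ containing it: the maps $H^1(\cI_Y(m-1))\to H^1(\cI_Y(m))$ are onto, and these groups vanish for $m\le0$. So the two quadrics defining $C$ lift step by step to quadrics containing $X$. By degree $X$ is their complete intersection, and $K+(n-1)L$ is trivial.

Let $C$ be rational. Then $K_SC<0$, so $S$ is ruled, and it is rational because $C$ is ample. Hence $H^1(\cO_S)=0$ and $h^0(L|_S)=d+2$. By the classification of surfaces of minimal degree, \cite{EH}, $(S,L)$ is a scroll or $(\PP^2,\cO(2))$. Lemma \ref{scroll} excludes the first possibility.

In the second $n\ge3$. Let $Y\supset S$ be a smooth threefold section, and put $M=2K_Y+5L$, so that $M|_S$ is trivial. Line bundles on $\PP^2$ have no $H^1$. Descending induction from $m\gg0$ therefore gives $H^1(Y,M-mL)=0$ for all $m$. So the nowhere vanishing section of $M|_S$ lifts to $Y$, and $M\sim0$ because $S$ is ample. Then $L\sim-2(K_Y+2L)$ on $Y$, and $8$ divides $L^3=4$. This contradiction completes the proof.
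\end{proof}

\end{document}
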